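\documentclass[11pt,oneside]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathbf V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\tg}{\tilde g}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}
\title[Oscillating sequences without Diophantine conditions]{Pointwise ergodic theorems along oscillating sequences\\ without Diophantine conditions}
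\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a non-constant real polynomial and let $\psi$ be a smooth $1$-periodic function whose derivatives have no zeros of infinite order. We prove that the ergodic averages along $\lfloor P(n)\psi(\alpha n)\rfloor$ converge almost everywhere for functions in $L^p$, $p>1$, for \emph{every} real $\alpha$. Daskalakis proved this when the irrationality exponent of $\alpha$ is less than $1+\sqrt{\deg P+1}$. We obtain $r$-variational estimates for all $r>2$, with constants independent of $\alpha$. For real-analytic $\psi$ the same holds with $\alpha n$ replaced by an arbitrary real polynomial, which covers orbits such as $\lfloor n\sin(n^2)\rfloor$. We also show that the theorem fails for $p=1$ and for general $\psi\in C^\infty$. Near a rational $\alpha$ the orbit splits into many polynomial orbits, and the proof rests on the almost orthogonality of their major arcs.
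\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and statement of the main theorems}
We study sequences of times that can replace $1,2,3,\dots$ in Birkhoff's ergodic theorem.

\begin{definition}
An integer sequence $(a_n)$ is \emph{universally $L^p$-good} if $\frac1N\sum_{n=1}^Nf\circ T^{a_n}$ converges almost everywhere whenever $T$ is an invertible measure-preserving transformation of a probability space and $f\in L^p$.
\end{definition}

Bourgain \cite{Bo} proved that $(\lfloor P(n)\rfloor)$ has this property for all $P\in\R[t]$ and $p>1$. Buczolich and Mauldin \cite{BuM} showed that the squares are not universally $L^1$-good, and LaVictoire \cite{LaV} extended this to higher powers.

The distribution modulo $1$ of oscillating sequences such as $P(n)\psi(\alpha n)$, with $\psi$ periodic, was studied by Berend, Boshernitzan and Kolesnik \cite{BK,BBK}; see also Rittaud \cite{Ri} for Liouville $\alpha$. The first pointwise ergodic theorem along such sequences is due to Daskalakis \cite{D}. It concerns the following class of functions, which contains all non-constant real-analytic $1$-periodic functions.

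\begin{definition}
A smooth $1$-periodic function $\psi\colon\R\to\R$ is of \emph{finite type} if for each $x$ there are infinitely many $j$ with $\psi^{(j)}(x)\ne0$. Equivalently, no derivative of $\psi$ has a zero of infinite order.
\end{definition}

By \cite[Theorem 1.8]{D}, if $\psi$ is of finite type, $\deg P=d\ge1$, and $\alpha$ has irrationality exponent less than $1+\sqrt{d+1}$, then $(\lfloor P(n)\psi(\alpha n)\rfloor)$ is universally $L^p$-good for $p>1$. We know of no later improvement. Our first theorem removes the condition on $\alpha$ and allows polynomial phases.

\begin{theorem}[Pointwise ergodic theorem]\label{main}
Let $P\in\R[t]$ be non-constant, let $\psi\colon\R\to\R$ be $1$-periodic, and let $p\in(1,\infty]$.
\begin{enumerate}
\item[(i)] If $\psi$ is of finite type, then $(\lfloor P(n)\psi(\alpha n)\rfloor)$ is universally $L^p$-good for every $\alpha\in\R$.
\item[(ii)] If $\psi$ is real-analytic, then $(\lfloor P(n)\psi(Q(n))\rfloor)$ is universally $L^p$-good for every $Q\in\R[t]$.
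\end{enumerate}
\end{theorem}

In particular, all Liouville numbers are allowed, and $\lfloor n^d\sin n\rfloor$ is covered for every $d\ge1$ without any information about $\pi$. For constant $\psi$ the statement is Bourgain's theorem. The other cases follow from a quantitative result, in which $\ell\in\N$ bounds the degree of $Q$ and one of the following holds:
\begin{enumerate}
\item[(H1)] $\psi$ is of finite type and $\ell=1$;
\item[(H2)] $\psi$ is $1$-periodic, real-analytic and non-constant.
\end{enumerate}

\begin{theorem}[Uniform variational estimate]\label{qmain}
Let $P\in\R[t]$ have degree $d\ge1$, assume \textup{(H1)} or \textup{(H2)}, and let $p\in(1,\infty)$. There is $C=C(p,P,\psi,\ell)$ with the following property. For every $Q\in\R[t]$ of degree at most $\ell$, every invertible measure-preserving transformation $T$ of a $\sigma$-finite measure space, every $f\in L^p$ and every $r\in(2,\infty)$,
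\begin{equation}\label{vr}
\Big\|V^r\Big(\frac1N\sum_{n=1}^Nf\circ T^{\lfloor P(n)\psi(Q(n))\rfloor}:N\in\N\Big)\Big\|_{L^p}\le\frac{Cr}{r-2}\|f\|_{L^p}.
\end{equation}
Hence the averages converge almost everywhere. If $Q-Q(0)$ has an irrational coefficient, their limit equals that of $\frac1N\sum_{n=1}^Nf\circ T^n$.
\end{theorem}

The constant in the corresponding estimate \cite[Theorem 1.9]{D} depends on $\alpha$, whereas $C$ is independent of the coefficients of $Q$. The next theorem shows that in Theorem \ref{main}(i) one cannot replace finite type by smoothness, nor include $p=1$.

\begin{theorem}[Counterexamples]\label{sharp}\leavevmode
\begin{enumerate}
\item[(i)] For every irrational $\alpha$ there is a $1$-periodic $\psi\in C^\infty(\R)$ such that $\frac1N\sum_{n=1}^N(-1)^{\lfloor n\psi(\alpha n)\rfloor}$ diverges. Thus convergence fails for the rotation on two points.
\item[(ii)] Let $d\ge2$ be an integer. For all $\alpha$ in a dense $G_\delta$ set containing $\mathbb Q$, the sequence $(\lfloor n^d\cos(2\pi\alpha n)\rfloor)$ is not universally $L^1$-good.
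\end{enumerate}
\end{theorem}

We do not decide the case $p=1$ when $d=1$, or when $\alpha$ is typical in the sense of measure.

We now state the estimate behind Theorem \ref{qmain}. Put $a(n)=P(n)\psi(Q(n))$, $e(x)=e^{2\pi ix}$, and
\[
\fm_N(\xi)=\frac1N\sum_{n=1}^Ne(\xi\lfloor a(n)\rfloor),\quad
\fw_N(\zeta)=\frac1N\sum_{n=1}^Ne(\zeta a(n)),\quad
\cL_N(\zeta)=\int_0^1\!\!\int_0^1e\big(\zeta P(Nu)\psi(s)\big)\,du\,ds.
\]
The approximant $\cL_N$ was introduced in \cite{D}. Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ near $0$. Let $A_N$ and $B_N$ be the convolution operators on $\Z$ with multipliers $\fm_N$ and $\chi\cL_N$. For a real polynomial $g=\sum_jg_jt^j$ and $N\ge1$ define
\[
\|g\|_N=\max_{j\ge1}N^j\|g_j\|,\qquad h_g(N)=\min_{q\in\N}\max\big(q,\|qg\|_N\big),
\]
where $\|\cdot\|$ is the distance to $\Z$. We call $h_g(N)$ the \emph{height} of $g$ at scale $N$. It is non-decreasing in $N$, so the blocks
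\[
I_l=\{N\in\N:2^l\le h_Q(N)<2^{l+1}\},\qquad l\ge0,
\]
are intervals which partition $\N$. Write $\V^r(z_N:N\in I)=\sup_{N\in I}|z_N|+V^r(z_N:N\in I)$.

\begin{proposition}[Approximation on a block]\label{block}
Under the assumptions of Theorem \ref{qmain} there are $C,c>0$, depending only on $p,P,\psi,\ell$, such that for all $l\ge0$ and $r\in(2,\infty)$,
\[
\big\|\V^r\big((A_N-B_N)f:N\in I_l\big)\big\|_{\ell^p(\Z)}\le\frac{Cr}{r-2}\,2^{-cl}\|f\|_{\ell^p(\Z)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{qmain} assuming Proposition \ref{block}]
The family $B_N$ satisfies the required variational estimate by Lemma \ref{sampled} below. Summing Proposition \ref{block} over $l$ gives the same estimate for $A_N$, and Calder\'on's transference principle gives \eqref{vr}.

The case $p=2$, $r=3$ of the proposition also gives $\sup_{|\xi|\le1/2}|\fm_N-\chi\cL_N|\le Ch_Q(N)^{-c}$. If $Q-Q(0)$ has an irrational coefficient, then $h_Q(N)\to\infty$. By Proposition \ref{major}, $\fm_N(\xi)\to0$ for $\xi\notin\Z$. The spectral theorem identifies the limit for $f\in L^2$. The general case follows by density, since both limit operators are contractions on $L^p$.
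\end{proof}

\subsection{Strategy}
The proof in \cite{D} shows that $\fm_N-\cL_N=O(N^{-c})$ and sums this bound over the scales. For Liouville $\alpha$ the height can grow arbitrarily slowly, and a bound $h_Q(N)^{-c}$ cannot be summed in this way. We therefore estimate the variation over a whole block at once.

\subsubsection{Single scales}
Let $H=2^{l+1}$. At the two ends of $I_l$ there are $O(\log H)$ dyadic scales which we treat one at a time. As in \cite{BK,D}, we pass to progressions along which $Q$ varies slowly modulo $1$. We arrange that it varies by an amount comparable to $1$. Van der Corput's derivative test then suffices, and no relation between $d$ and $\alpha$ is needed.

\subsubsection{The middle of a block}
On the rest of $I_l$, which may be arbitrarily long, $Q-Q(0)$ is close to a polynomial with denominator $q\simeq H$. On each class modulo $q$ we replace $a(n)$ by a polynomial. Each of these polynomials has its own major arcs, so an individual class gives no gain. However, a frequency away from the origin is major for only $O(qH^{-c})$ classes. A variational form of Weyl's inequality turns this into a gain for the average over the classes.

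\subsubsection{Integer parts}
The polynomials obtained in this way have arbitrary real coefficients, and a tiny perturbation may change their integer parts. We prove a variational estimate for integer parts which is uniform in the coefficients and allows such perturbations.

\smallskip
Sections \ref{s:maj} and \ref{s:min} contain the exponential sum estimates. Section \ref{s:var} treats polynomial orbits. Proposition \ref{block} is proved in Section \ref{s:proof}, and Theorem \ref{sharp} in Section \ref{s:sharp}.

\subsection{Notation}
We write $[X]=\{1,\dots,\lfloor X\rfloor\}$, use $\E$ for averages over finite sets, and put $W_N(g)=\E_{n\in[N]}e(g(n))$. The largest power of two not exceeding $M$ is $\underline M$, and $\mathbb D_i=[2^i,2^{i+1})\cap\Z$. For a polynomial $g$, $|g|_*$ is the largest modulus of a coefficient. In bounded degree it is comparable to $\sup_{[0,1]}|g|$. We let $\mathfrak a$ be the leading coefficient of $P$ and put $P_N(t)=N^{-d}P(Nt)$, so that $|P_N|_*\simeq1$.

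In Sections \ref{s:maj}--\ref{s:proof} we assume (H1) or (H2), and $\deg Q\le\ell$. The letters $c$ and $C$ denote small and large positive constants which may change from line to line. These and all implicit constants may depend on $p,P,\psi,\ell$ and on fixed parameters, such as a degree bound $D$. They never depend on $r$, on the scale, or on the coefficients of any polynomial other than $P$.

The $r$-variation is
\[
V^r(z_N:N\in I)=\sup\Big\{\Big(\sum_j|z_{N_{j+1}}-z_{N_j}|^r\Big)^{1/r}:N_0<N_1<\dots<N_J\text{ in }I\Big\}.
\]
We put $\kappa=r/(r-2)$. Our Fourier transform is $\hat f(\xi)=\sum_nf(n)e(\xi n)$, always with $\xi\in[-\frac12,\frac12)$, and we identify a convolution operator on $\Z$ with its multiplier. We write $\nn{E_N:N\in I}_p$ for the norm of $f\mapsto\V^r(E_Nf:N\in I)$ on $\ell^p(\Z)$, omitting $I$ when it is clear. By monotone convergence it suffices to estimate this for finite $I$. Extending a family by zero outside an interval changes the norm by a bounded factor.

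By \emph{interpolation} we mean the following consequence of the Marcinkiewicz theorem. If $\nn{E_N}_p\lesssim\kappa$ for all $p\in(1,\infty)$ and $\nn{E_N}_2\lesssim\kappa\varepsilon$, then $\nn{E_N}_p\lesssim\kappa\varepsilon^{c}$.

\section{Major arc estimates}\label{s:maj}
Let $\deg g\le D$, $1\le N\le N'$, and let $k\ne0$ and $|n_0|\le N$ be integers. The definition of the height gives
\begin{equation}\label{height}
\begin{gathered}
1\le h_g(N)\le N^D,\qquad h_g(N)\le h_g(N')\le(N'/N)^Dh_g(N),\\
h_g(N)\le|k|\,h_{kg}(N),\qquad h_{g(n_0+\cdot)}(N)\simeq h_g(N).
\end{gathered}
\end{equation}
We record three classical facts in this notation.

\begin{lemma}\label{weyl}
Let $\deg g\le D$ and $N\in\N$.
\begin{enumerate}
\item[(a)] $|W_N(g)|\lesssim h_g(N)^{-c}$.
\item[(b)] The discrepancy of $(g(n))_{n\in[N]}$ modulo $1$ is $O(h_g(N)^{-c})$.
\item[(c)] There is $\Lambda=\Lambda(D)\ge2$ such that for all $\beta\in\R$, $k\in[D]$ and $X\ge2$, some $u\in[X^\Lambda]$ satisfies $\|u^k\beta\|\le X^{-k}$.
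\end{enumerate}
\end{lemma}
\begin{proof}
Weyl's inequality, in the form \cite[Proposition 4.3]{GT}, says that if $|W_N(g)|\ge\delta$, then $\|qg\|_N\lesssim\delta^{-C}$ for some $q\lesssim\delta^{-C}$. (To pass from the binomial basis used there to monomials, multiply $q$ by $D!$.) This is (a). Part (b) follows from (a), \eqref{height} and the Erd\H os--Tur\'an inequality.

For (c), let $N=\lfloor X^\Lambda\rfloor$. If no $u$ works, then (b) for $g=\beta t^k$ gives $q\le X^C$ with $\|q\beta\|\le X^CN^{-k}$, where $C=C(D)$. For large $\Lambda$ the choice $u=q$ then works, a contradiction.
\end{proof}

\begin{proposition}[Major arc estimates]\label{major}
Let $\zeta\in\R$ and $\lambda=|\zeta|N^d$. Then
\[
|\fw_N(\zeta)-\cL_N(\zeta)|\lesssim(1+\lambda)h_Q(N)^{-c},\qquad|\cL_N(\zeta)|\lesssim(1+\lambda)^{-c}.
\]
\end{proposition}
\begin{proof}
Let $h=h_Q(N)$. Apply Lemma \ref{weyl}(b) with $c\le1/\ell$, together with \eqref{height}. For every arc $J$ and every integer $N'\le N$, the number of $n\le N'$ with $Q(n)\in J$ is $N'|J|+O(Nh^{-c})$. Thus the points $(n/N,Q(n))$ have discrepancy $O(h^{-c})$ with respect to rectangles in $[0,1]\times\R/\Z$. The function $e(\zeta P(Nu)\psi(s))$ has Lipschitz constant $O(\lambda)$. Cutting the domain into squares of side about $h^{-c/3}$ proves the first estimate.

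By van der Corput's lemma for integrals, the $u$-integral in $\cL_N$ is $O((\lambda|\psi(s)|)^{-1/d})$. The function $\psi$ has finitely many zeros in $[0,1]$, each of finite order. Hence $|\psi|\ge\lambda^{-1/2}$ outside a set of measure $O(\lambda^{-c})$, and the second estimate follows.
\end{proof}

\section{Minor arc estimates}\label{s:min}
\subsection{Key ingredients}
We use van der Corput's derivative test \cite{vdC} in the following weak form. It also follows from $j-2$ Weyl differencings and the second derivative test.

\begin{theorem}\label{vdc}
For each $j\ge2$ there is $c>0$ with the following property. If $F$ is a real $C^j$ function on an interval of length $X\ge1$ and $0<\mu\le|F^{(j)}|\le3\mu$ there, then the sum of $e(F(m))$ over the integers in the interval is $O\big(X(\mu^c+X^{-c}+(\mu X^j)^{-c})\big)$.
\end{theorem}

For $k\le J$ write $\cD_{k,J}G(t)=\max_{k\le j\le J}|G^{(j)}(t)|$.

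\begin{lemma}\label{test}
Let $2\le k\le J$ and let $G$ be real with $\|G\|_{C^{J+1}[0,1]}\lesssim1$. If $L\ge1$, $0<|\lambda|\le L^{k-1}$, $0<\sigma\le1$ and $t_0\in\R$, then
\[
\frac1L\Big|\sum_{t\in(t_0+L^{-1}\Z)\cap(0,1]}e(\lambda G(t))\Big|\lesssim\big|\{t\in[0,1]:\cD_{k,J}G(t)<\sigma\}\big|+\sigma^{-1}\big(|\lambda|^{-c}+L^{-c}\big),
\]
where $c\in(0,1)$ depends only on $J$.
\end{lemma}
\begin{proof}
We may assume that $|\lambda|$ and $\sigma L$ are large. Cut $(0,1]$ into equal intervals whose length is a small multiple of $\sigma$. Those contained in the sublevel set contribute at most a constant times its measure.

On each of the others there are $j\in[k,J]$ and $\mu_0\ge\sigma/2$ with $\mu_0\le|G^{(j)}|\le3\mu_0$. Apply Theorem \ref{vdc} to $\lambda G(t_0+m/L)$. Here $X\simeq\sigma L$, $\mu\lesssim1/L$ and $\mu X^j\gtrsim|\lambda|\sigma^{J+1}$. Taking $c\le1/(J+1)$ and summing gives the claim.
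\end{proof}

\begin{lemma}[Non-degeneracy]\label{nondeg}
Fix $k>d$. Let $x\in\R$, $N\ge1$, and let $S$ be a polynomial of degree at most $\ell$ with $S(0)=0$ and $\eta=|S|_*>0$. Put $G(t)=P_N(t)\psi(x+S(t))$. The following hold uniformly in $x,N,S$.
\begin{enumerate}
\item[(a)] For every $C_0$ there is $J$ such that $\cD_{k,J}[\psi(x+S)]\gtrsim1$ on $[0,1]$ whenever $C_0^{-1}\le\eta\le C_0$.
\item[(b)] There are $J,C,\eta_0>0$ such that, if $\eta\le\eta_0$, then $\cD_{k,J}G\gtrsim\eta^C$ on $[0,1]$ and $G^{(k)}$ has $O(1)$ zeros in $[0,1]$. Under \textup{(H2)}, we have $\cD_{k,J}G\gtrsim\min(\eta,1/\eta)^C$ on $[0,1]$ for all $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (H1), so $S(t)=st$ with $|s|=\eta$. By compactness, for every $k'$ there is $J'$ with $\cD_{k',J'}\psi\gtrsim1$. This gives (a). For bounded $j>d$ and $\eta\le1$, the Leibniz rule gives
\[
G^{(j)}(t)=s^{j-d}\Big(\frac{j!}{(j-d)!}\,\mathfrak a\,\psi^{(j-d)}(x)+O(\eta)\Big).
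\]
So for suitable $J$ and small $\eta$, a single $j\in[k,J]$ satisfies $|G^{(j)}|\gtrsim\eta^J$ on all of $[0,1]$. With Rolle's theorem, this gives (b).

Assume (H2). Let $\cP\ne0$ be a polynomial of degree at most $d$, and put $F=\cP\cdot\psi(x+S)$. If $S\neq0$, then $F$ is not a polynomial. Otherwise $\psi(x+S(t))$ would be a bounded rational function and would have a limit as $t\to\infty$, whereas $\psi$ is periodic and non-constant. By analyticity, at each point some derivative of $F$ of order at least $k$ is non-zero. Taking $\cP=1$, we get (a) by compactness.

For (b), view the $F^{(j)}(t)$ as analytic functions of $(\cP,x,S,t)$, and consider the compact semianalytic set
\[
\mathcal K=\{|\cP|_*=1,\ 0\le x\le1,\ |S|_*\le1,\ 0\le t\le1\}.
\]
The common zero set in $\mathcal K$ of the $F^{(j)}$ with $j\ge k$ is $\{S=0\}$. We use three standard facts.
\begin{itemize}
\item The ring of germs of analytic functions along a closed cube is Noetherian \cite{Fr}. So finitely many derivatives, say those with $k\le j\le J$, already have this common zero set.
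\item If $F_1,F_2$ are continuous semianalytic functions on $\mathcal K$ and $F_1^{-1}(0)\subseteq F_2^{-1}(0)$, then $|F_1|\gtrsim|F_2|^C$. This is \L ojasiewicz's inequality \cite[Theorem 6.4]{BiM}. It gives $\cD_{k,J}F\gtrsim|S|_*^C$ on $\mathcal K$.
\item The fibres of a compact semianalytic set under a projection have a bounded number of connected components \cite[Theorem 3.14]{BiM}. For $S\ne0$ the zeros of $F^{(k)}$ are isolated, so there are $O(1)$ of them in $[0,1]$.
\end{itemize}
This proves (b) for $\eta\le1$. For $\eta>1$ and $t_0\in[0,1]$, substitute $t=t_0+u/(C'\eta)$ with $C'$ large. As polynomials in $u$, $S_1=S(t)-S(t_0)$ and $\cP=P_N(t)$ satisfy $\eta^{1-\ell}\lesssim|S_1|_*\le1$ and $|\cP|_*\gtrsim\eta^{-d}$. Now apply the previous bound at $u=0$.
\end{proof}

It is well known that $[N]$ can be partitioned into long progressions on which a polynomial varies little modulo $1$; see \cite[Section 5]{Go}. We adapt the usual proof to obtain a lower bound for the variation as well.

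\begin{lemma}[Partition into progressions]\label{partition}
There are $c_0\in(0,1)$ and $C_0$, depending only on $\ell$, with the following property. If $h=h_Q(N)\ge C_0$, then $[N]$ can be partitioned into progressions $\{n_0+qm:m\in[L]\}$ with $L\ge h^{c_0}$ and $qL\le Nh^{-c_0}$, on each of which
\[
Q(n_0+qm)\equiv x+S(m/L)\pmod1,\qquad\deg S\le\ell,\quad S(0)=0,\quad C_0^{-1}\le|S|_*\le C_0.
\]
\end{lemma}
\begin{proof}
Let $\Lambda=\Lambda(\ell)$ be as in Lemma \ref{weyl}(c). Define $X_{\ell+1}=h^{1/(4\ell)}$ and $X_k=X_{k+1}^{1/(2\Lambda)}$, so that $X_1^\Lambda\cdots X_\ell^\Lambda\le X_{\ell+1}$. Put $N'=Nh^{-1/(2\ell)}\ge h^{1/(2\ell)}$ and cut $[N]$ into intervals of length $\simeq N'$.

We refine this partition in stages $k=\ell,\dots,1$. Before stage $k$, each progression will satisfy $L\ge X_{k+1}$, $qL\lesssim N'$, $q\le X_{k+1}^\Lambda\cdots X_\ell^\Lambda$, and
\[
Q(n_0+qm)\in U(m)+S(m/L)+\Z[m].
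\]
Here $\deg U\le k$, $S$ contains only monomials of degree greater than $k$, $|S|_*\lesssim1$, and
\begin{equation}\label{alternative}
|S|_*\gtrsim1\quad\text{or}\quad qL\gtrsim N'.
\end{equation}
Initially this holds with $S=0$.

At stage $k$, let $\beta$ be the coefficient of $m^k$ in $U$. Choose $u\le X_k^\Lambda$ and $\beta'\equiv u^k\beta\pmod 1$ with $|\beta'|\le X_k^{-k}$. Split the range of $m$ into classes modulo $u$. Each has length $L'\simeq L/u$, so $L'\ge X_k$. Let $C'$ be a large constant. If $|\beta'|L'^k\le C'$, keep the class and put $L''=L'$. Otherwise cut it into consecutive pieces whose lengths satisfy $C'\le|\beta'|L''^k\le4^kC'$. In both cases $L''\ge X_k$.

In the normalized variable $t\in[0,1]$ of a new progression, $m/L=t_0+t_1t$ with $|t_0|,|t_1|\le2$. The new $S$ consists of $\beta'L''^kt^k$ and the terms of degree at least $k$ in $S(t_0+t_1t)$. The terms of lower degree form the new $U$. If the class was cut, the new coefficient of $t^k$ has modulus at least $C'-O(1)\ge1$. If it was kept, then $t_1\simeq1$, so $qL$ and the norm of the part of degree greater than $k$ change by bounded factors. Thus \eqref{alternative} persists.

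After stage $1$, $U$ is constant. It remains to exclude $qL\gtrsim N'$. In that case the coefficients $\alpha_j$ of $Q(n_0+\cdot)$ satisfy $\|q^j\alpha_j\|\lesssim L^{-j}$, hence $\|q^\ell\alpha_j\|\lesssim q^\ell N'^{-j}$ for $j\geq1$. So $h_{Q(n_0+\cdot)}(N')\lesssim q^\ell\le h^{1/4}$. By \eqref{height} this height is $\gtrsim h^{1/2}$, a contradiction for large $h$.
\end{proof}

\subsection{The main minor arc estimates}
The first estimate treats phases whose size is at most a power of the height.

\begin{proposition}\label{minor1}
For every $\Lambda\ge1$ there is $c>0$ with the following property. If $\cP$ is a real polynomial of degree at most $d$ and $\lambda=|\cP|_*\le h_Q(N)^\Lambda$, then
\[
\big|\E_{n\in[N]}e\big(\cP(n/N)\psi(Q(n))\big)\big|\lesssim(1+\lambda)^{-c}.
\]
\end{proposition}
\begin{proof}
We may assume that $\lambda$, and hence $h=h_Q(N)$, is large. Apply Lemma \ref{partition} and put $\varepsilon=\lambda^{-c_0/(2\Lambda)}\ge h^{-c_0/2}$. On a progression with $|\cP(n_0/N)|\le\varepsilon\lambda$ we have $|\cP(n/N)|\lesssim\varepsilon\lambda$ throughout. By the sublevel set estimate for polynomials, these progressions contain $O(\varepsilon^{1/d}N+1)=O(N\lambda^{-c})$ integers in total.

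On any other progression the phase is $\lambda'G(m/L)$, where
\[
\lambda'=\cP(n_0/N),\qquad G(t)=\frac{\cP((n_0+qLt)/N)}{\cP(n_0/N)}\,\psi(x+S(t)),\qquad\lambda^{1/2}\le|\lambda'|\lesssim L^{\Lambda/c_0}.
\]
The fraction differs from $1$ by a polynomial with coefficients $O(h^{-c_0/2})$. Let $k=\lceil\Lambda/c_0\rceil+d+2$. Lemma \ref{nondeg}(a) gives $\cD_{k,J}G\gtrsim1$, and Lemma \ref{test} bounds the average over the progression by $O(\lambda^{-c})$.
\end{proof}

We combine this with Proposition \ref{major}, using its first estimate when $|\zeta|N^d$ is below a small power of $h_Q(N)$ and its second estimate otherwise. For each fixed $\Lambda$ we get
\begin{equation}\label{moderate}
|\fw_N(\zeta)-\cL_N(\zeta)|\lesssim h_Q(N)^{-c}\qquad\text{whenever }|\zeta|N^d\le h_Q(N)^\Lambda.
\end{equation}
The second estimate treats larger phases, provided that $Q$ is not too close to its rational approximation.

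\begin{proposition}\label{minor2}
For every $\Lambda_1\ge1$ the following holds if $\Lambda_2$ is large enough. Write $Q=Q(0)+R+S$, where $R,S$ have degree at most $\ell$, $R(0)=S(0)=0$, and $R$ has rational coefficients with least common denominator $q$. Put $\eta=|S(N\cdot)|_*$. Suppose that
\[
H\ge2,\qquad H/2\le\max(q,q\eta)\le H,\qquad\eta\ge H^{-\Lambda_1},\qquad N\ge H^{\Lambda_2}.
\]
Then $|\fw_N(\zeta)|\lesssim H^{-1/d}$ for $H^{\Lambda_2}N^{-d}\le|\zeta|\le H$.
\end{proposition}
\begin{proof}
For $n\equiv b\pmod q$ we have $a(n)=N^dG_b(n/N)$, where $G_b(t)=P_N(t)\psi(x_b+S(Nt))$ and $x_b=Q(0)+R(b)$. Let $k=d+2$. We claim that, for some $J$ and $C=C(\Lambda_1)$,
\begin{equation}\label{sublevel}
\E_{b\in[q]}\big|\{t\in[0,1]:\cD_{k,J}G_b(t)<H^{-C}\}\big|\lesssim H^{-1/d}.
\end{equation}
If (H2) holds or $\eta\le\eta_0$, these sets are empty by Lemma \ref{nondeg}(b).

Otherwise $S(Nt)=st$ with $|s|=\eta>\eta_0$, so $q\eta\gtrsim H$. Moreover $x_b$ runs through $Q(0)+q^{-1}\Z$ modulo $1$. Choose $J$ with $\cD_{k,J}\psi\gtrsim1$ and put
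\[
\Phi(t,y)=\max_{k\le j\le J}\Big|\sum_{i=0}^d\binom jis^{-i}P_N^{(i)}(t)\psi^{(j-i)}(y)\Big|.
\]
Then $\cD_{k,J}G_b(t)\gtrsim\Phi(t,x_b+st)$. The $j$-th sum is a polynomial in $t$ of degree at most $d$ with bounded coefficients, and its coefficient of $t^d$ is $\mathfrak a\psi^{(j)}(y)$. Hence for each $y$ the set $\{t\in\R:\Phi(t,y)\lesssim1/H\}$ has measure $O(H^{-1/d})$.

Suppose that $t\in[0,1]$, $\Phi(t,x_b+st)\le1/H$ and $0\le v\le1/(q\eta)$. Then $t'=t+v$ satisfies $\Phi(t',x_b-sv+st')\lesssim1/H$. When $b$ and $v$ are uniformly distributed, $x_b-sv$ is uniformly distributed modulo $1$. Averaging over $b$ and $v$ and using Fubini's theorem proves \eqref{sublevel}.

Now apply Lemma \ref{test} to $H^{-J-1}G_b$, with $L=N/q$, $\lambda=\zeta N^dH^{J+1}$ and $\sigma=H^{-C-J-1}$. For large $\Lambda_2$ we have $|\lambda|\le L^{d+1}$ and $\sigma^{-1}(|\lambda|^{-c}+L^{-c})\le1/H$. Averaging over $b$ finishes the proof.
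\end{proof}

\subsection{Removing the floor}
Fix a smooth probability density $\varphi$ supported in $[-1,1]$. Let $\phi_0=\one_{[0,1)}$, and for $0<\delta\le1$ let $\phi_\delta=\phi_0*\delta^{-1}\varphi(\cdot/\delta)$. Thus $\phi_\delta(t)=\phi_0(t)$ if $\|t\|>\delta$. With $\gamma_\delta(\zeta)=\int\phi_\delta(u)e(-\zeta u)\,du$, Poisson summation gives, for $\delta>0$,
\begin{equation}\label{poisson}
\sum_{y\in\Z}\phi_\delta(t-y)e(\xi y)=\sum_{k\in\Z}\gamma_\delta(\xi+k)e((\xi+k)t).
\end{equation}
We have $\gamma_\delta(\xi)=1+O(|\xi|)$, $\gamma_\delta(\xi)=\gamma_0(\xi)+O(\delta)$, and
\begin{equation}\label{gamma}
|\gamma_\delta(\zeta)|\lesssim(1+|\zeta|)^{-1}(1+\delta|\zeta|)^{-2},\qquad|\gamma_\delta(\zeta)-\gamma_{2\delta}(\zeta)|\lesssim\delta(1+\delta|\zeta|)^{-2}.
\end{equation}

\begin{lemma}\label{floor}
Let $0<\varepsilon\le1$ and let $t_1,\dots,t_N$ be real. If $|\E_ne(\zeta t_n)|\lesssim\varepsilon$ for $1/2\le|\zeta|\le1/\varepsilon$, then
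\[
\E_ne(\xi\lfloor t_n\rfloor)=\gamma_0(\xi)\,\E_ne(\xi t_n)+O(\varepsilon^{1/2})\qquad\text{for }|\xi|\le1/2.
\]
\end{lemma}
\begin{proof}
Take $\delta=\varepsilon^{1/2}$. The left side of \eqref{poisson} equals $e(\xi\lfloor t\rfloor)$ unless $\|t\|\le\delta$. By the Erd\H os--Tur\'an inequality, this exception occurs for a proportion $O(\delta)$ of the $t_n$. After averaging, the terms with $k\ne0$ on the right contribute $O(\varepsilon\log(2/\varepsilon)+\varepsilon/\delta)$, by \eqref{gamma}.
\end{proof}

\section{Variational estimates for polynomial orbits}\label{s:var}
In this section all polynomials are real and have degree at most $D$. For a real sequence $g$ and $0\le\delta\le1$, put
\[
A_M^{g,\delta}f(x)=\E_{m\in[M]}\sum_{y\in\Z}\phi_\delta(g(m)-y)f(x-y).
\]
Thus $A_M^g\coloneqq A_M^{g,0}$ is the average along $\lfloor g(m)\rfloor$. For $\delta>0$ the multiplier is $\sum_k\gamma_\delta(\xi+k)W_M((\xi+k)g)$.

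\subsection{Known estimates and elementary tools}
Our main external input is due to Mirek, Stein and Trojan.

\begin{theorem}[\cite{MST}]\label{mst}
Let $g$ be a polynomial, and let $\mathcal A_MF(x)$ be either $\E_{m\in[M]}F(x-g(m))$ or $\frac1M\int_0^MF(x-g(u))\,du$. For $p\in(1,\infty)$ and $r\in(2,\infty)$,
\[
\|\V^r(\mathcal A_MF:M\in\N)\|_{L^p(\R)}\le C(p,D)\,\kappa\|F\|_{L^p(\R)}.
\]
\end{theorem}

The discrete case is \cite[Theorem C]{MST}, applied to the translations of $\R$ by the coefficients of $g$. The continuous case is in the appendix of that paper.\footnote{The averages in \cite{MST} are taken over dilates of a convex neighbourhood of the origin. For the one-sided form, subtract the sum over $(-t,t)$ from the sum over $(-t,2t)$ and add up the results at the scales $2^{-i}t$.} If $g\in\Z[t]$, taking step functions gives the discrete estimate on $\ell^p(\Z)$.

\begin{lemma}\label{sampled}
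Uniformly in polynomials $g$, $k\in\Z$ and $0<\delta\le1/2$,
\[
\nn{B_N}_p+\nn{A_M^{g,1}}_p+\nn{A_M^{g,\delta}-A_M^{g,2\delta}}_p+\nn{W_M((\xi+k)g)}_2\lesssim\kappa.
\]
\end{lemma}
\begin{proof}
A $C^1$ function $\mathbf G$ from $\R$ to a normed space satisfies $\sum_{x\in\Z}\|\mathbf G(x)\|^p\le\int(\|\mathbf G\|^p+p\|\mathbf G\|^{p-1}\|\mathbf G'\|)$. Apply this to $\mathbf G(t)=(e(kt)\mathcal A_MF(t))_M$, with $M$ in a finite range and the norm $\V^r$. Theorem \ref{mst} gives
\[
\|\V^r(\mathcal A_MF)\|_{\ell^p(\Z)}\lesssim\kappa\big(\|F\|_p+\|F\|_p^{1-1/p}\|F'+2\pi ikF\|_p^{1/p}\big).
\]
For the last family take $p=2$ and $F(t)=\int_{-1/2}^{1/2}\hat f(\xi)e(-(\xi+k)t)\,d\xi$. For the others take $k=0$.

For the second family use $F(t)=\sum_zf(z)\phi_1(z-t)$. For the third replace $\phi_1$ by $\phi_\delta-\phi_{2\delta}$, so that $\|F\|_p\lesssim\delta^{1/p}\|f\|_p$ and $\|F'\|_p\lesssim\delta^{1/p-1}\|f\|_p$. For the first use $F(t)=\int\chi(\xi)\hat f(\xi)e(-\xi t)\,d\xi$ and the continuous averages along $\psi(s)P$, and then integrate in $s$, as in \cite[Section 4]{D}.
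\end{proof}

Call a family $(E_M)_{M\in I}$ of convolution operators \emph{regular} if $I$ is an interval, the kernels are bounded in $\ell^1$, and their total variation in $\ell^1$ over each $I\cap\mathbb D_i$ is $O(1)$.

\begin{lemma}\label{tools}
For a family of multipliers indexed by an interval $I$, put $\delta_i(\xi)=\max_{M\in I\cap\mathbb D_i}|E_M(\xi)|$.
\begin{enumerate}
\item[(a)] If the family is regular, then $\nn{E_M}_p\lesssim\sum_i\|\delta_i\|_\infty^c$.
\item[(b)] If $\|E_M\|_\infty\lesssim1$, and $\|E_{M+1}-E_M\|_\infty\lesssim1/M$ whenever $M$ and $M+1$ lie in the same $I\cap\mathbb D_i$, then $\nn{E_M}_2^2\lesssim\|\sum_i\delta_i^c\|_\infty$.
\item[(c)] If $\sup_m|w_m|+\sum_m|w_{m+1}-w_m|\lesssim1$, then for every sequence $(z_m)$,
\[
\V^r(\E_{m\in[M]}w_mz_m:M\in\N)\lesssim\V^r(\E_{m\in[M]}z_m:M\in\N).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that on $I\cap\mathbb D_i$ the operators have $\ell^p$ norm $O(\varepsilon)$, with $\varepsilon\le1$, and total variation $O(1)$ in that norm. Split $I\cap\mathbb D_i$ into $O(\varepsilon^{-1/2})$ intervals $J$, within each of which the total variation is at most $\varepsilon^{1/2}$. Then
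\[
\V^2(E_Mf:M\in I\cap\mathbb D_i)\lesssim\sum_J|E_{\min J}f|+\Big(\sum_JV^1(E_Mf:M\in J)^2\Big)^{1/2}.
\]
With $u=\min(p,2)$, the right side has $\ell^p$ norm $\lesssim(\varepsilon^{1/2}+\varepsilon^{(1-1/u)/2})\|f\|_p\lesssim\varepsilon^c\|f\|_p$. Also
\[
\V^r(E_Mf:M\in I)^2\lesssim\sum_i\V^2(E_Mf:M\in I\cap\mathbb D_i)^2.
\]
In (a), the Riesz--Thorin theorem allows $\varepsilon\simeq\|\delta_i\|_\infty^c$, and the claim follows. In (b), split $\hat f$ according to the dyadic size of $\delta_i(\xi)$. The bound above and the Cauchy--Schwarz inequality give $\|\V^2(E_Mf:M\in I\cap\mathbb D_i)\|_2^2\lesssim\int\delta_i^c|\hat f|^2$. Now sum over $i$.

In (c), by linearity it suffices to take $w_m=\one_{m>m_0}$. If $Z_M=\E_{m\in[M]}z_m$, the weighted average is then $\one_{M> m_0}(Z_M-\frac{m_0}MZ_{m_0})$, for which the claim is clear.
\end{proof}

Any family $E_M=\E_{m\in[M]}\mu_m$ with kernels $\|\mu_m\|_{\ell^1}\lesssim1$ is regular. This includes $A_M^{g,\delta}$ and $B_M$. For such a family and $M_0\ge q$, part (a) gives
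\begin{equation}\label{round}
\nn{E_M-E_{q\lfloor M/q\rfloor}:M\ge M_0}_p\lesssim(q/M_0)^c.
\end{equation}

\subsection{A variational Weyl inequality}
The next proof follows Bourgain's circle method \cite{Bo}, with the division into small and large scales used in \cite{MT,MST}.

\begin{proposition}\label{varweyl}
Let $g$ be a polynomial, let $k\in\Z$, and put $\theta=(\xi+k)g$. If $K\ge1$ is a power of two, then
\[
\nn{W_M(\theta)\one_{\{h_\theta(\underline M)\ge K\}}:M\in\N}_2\lesssim\kappa K^{-c}.
\]
\end{proposition}
\begin{proof}
We may assume $g(0)=0$ and identify $\theta$ with its coefficient vector in $\R^D$. Fix $s\ge0$ and let $\Omega_i=\{\theta:2^s\le h_\theta(2^i)<2^{s+1}\}$. Throughout, $i$ is determined by $M\in\mathbb D_i$. It suffices to prove $\nn{W_M\one_{\Omega_i}}_2\lesssim\kappa2^{-cs}$ and to sum over $2^s\ge K$.

\smallskip\noindent\textbf{Step 1: Reduction to projections.}
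Let $\mathcal R$ be the set of $\varrho\in\mathbb Q^D$ whose least common denominator $q$ lies in $[2^s,2^{s+1})$. For $i\ge i_0\coloneqq2s+4$, the boxes $\{\theta:|\theta_j-\varrho_j|\le2^{-ij}\text{ for all }j\}$, $\varrho\in\mathcal R$, are disjoint. Let $\Pi_i$ be their union, and put $\Pi_i=\emptyset$ for $i<i_0$.

On the box around $\varrho$ we have $h_\theta(2^i)=q$. Indeed $\|q\theta\|_{2^i}\le q$. For $q'<q$, some $j$ has $\|q'\theta_j\|\ge1/q-q2^{-i}\ge1/(2q)$, so $\|q'\theta\|_{2^i}\ge q$. Thus $\Pi_i\subseteq\Omega_i$.

Conversely, let $i\ge i_0$ and $\theta\in\Omega_i\cap\Omega_{i+s+1}$. Then $\|q\theta\|_{2^i}\le1$ for some $q<2^{s+1}$. The nearest point of $q^{-1}\Z^D$ has denominator at least $h_\theta(2^i)\ge2^s$, so $\theta\in\Pi_i$. Since $\{i:\theta\in\Omega_i\}$ is an interval, each $\theta$ lies in $\Omega_i\setminus\Pi_i$ for only $O(s+1)$ values of $i$.

On the box of $\Pi_{i_0}$ around $\varrho$, define $\mathfrak g(\theta)=W_q(\varrho)=\lim_MW_M(\varrho)$. Put $E_M=W_M\one_{\Omega_i}-\mathfrak g\one_{\Pi_i}$. By Lemma \ref{weyl}(a), both $\mathfrak g$ and $E_M$ are $O(2^{-cs})$. On $\Pi_i$ we also have
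\[
|E_M(\theta)|\lesssim2^{s-i}+\max_j2^{ij}|\theta_j-\varrho_j|.
\]
The last term is at most $1$, and it at least doubles when $i$ increases by $1$. Lemma \ref{tools}(b) therefore gives $\nn{E_M}_2\lesssim2^{-cs}$. It remains to prove $\nn{\one_{\Pi_i}:i\ge i_0}_2\lesssim\kappa(s+1)$.

\smallskip\noindent\textbf{Step 2: Estimating the projections.}
Let $\mathbf q=(2^{s+1})!$, and let $i_1\ge i_0$ be least with $2^{i_1}\ge2\mathbf q$. The projections are nested. By the Rademacher--Menshov inequality \cite[Lemma 2.1]{MST} and orthogonality, the range $i_0\le i\le i_1$ contributes $O(\log i_1)=O(s+1)$.

For $i\ge i_1$ we may restrict to $\Pi_{i_1}$. Put $\beta=\theta-\varrho$ and split $\Pi_{i_1}$ into $D$ sets according to the least $j$ maximizing $|\beta_j|^{1/j}$. On the $j$-th set, $\theta\in\Pi_i$ if and only if $u_i\coloneqq2^{ij}|\beta_j|\le1$. Moreover $\|\mathbf q\theta_j\|=\mathbf q|\beta_j|$. Hence on this set
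\[
\big|\one_{\Pi_i}(\theta)-\E_{m\in[2^{ij}/\mathbf q]}e(\mathbf q\theta_jm)\big|\lesssim\min(u_i,1/u_i).
\]
The error contributes $O(1)$ by Plancherel's theorem. The averages contribute $O(\kappa)$, by Lemma \ref{sampled} for the linear polynomial $\mathbf qg_jt$.
\end{proof}

\begin{corollary}[Almost orthogonality]\label{average}
Let $(g_\omega,k_\omega)$ be a countable family of polynomials and integers. Let $b_\omega(\xi)$ be measurable functions with $|b_\omega|\le w_\omega$ and $\sum_\omega w_\omega\lesssim1$. For a power of two $K$ and $M_0\in\N$, put
\[
Z_\omega=\{\xi:b_\omega(\xi)\ne0,\ h_{(\xi+k_\omega)g_\omega}(\underline{M_0})<K\}.
\]
If $\sum_\omega w_\omega\one_{Z_\omega}\le\varepsilon$ everywhere, then
\[
\nn{\textstyle\sum_\omega b_\omega(\xi)W_M((\xi+k_\omega)g_\omega):M\ge M_0}_2\lesssim\kappa(K^{-c}+\varepsilon^{1/2}).
\]
\end{corollary}
\begin{proof}
Split the $\omega$-th term according to whether $\xi\in Z_\omega$. Heights are non-decreasing, so Proposition \ref{varweyl} applies to the parts outside $Z_\omega$. By Lemma \ref{sampled}, the other parts contribute at most a constant times
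\[
\kappa\sum_\omega w_\omega\|\one_{Z_\omega}\hat f\|_2\lesssim\kappa\Big(\int\sum_\omega w_\omega\one_{Z_\omega}|\hat f|^2\Big)^{1/2}\le\kappa\varepsilon^{1/2}\|f\|_2.\qedhere
\]
\end{proof}

\subsection{Integer parts of perturbed polynomials}

\begin{proposition}\label{perturbed}
Let $\tg$ be a polynomial, let $M_0\le M_1$ be positive integers, and let $g\colon[M_1]\to\R$ satisfy $|g-\tg|\le1/M_1$. Suppose that for every polynomial $R$, the set $[M_1]$ is a union of $O(1)$ intervals on which $g-R$ is monotone. If $K$ is a power of two with $1\le K\le h_{\tg}(M_0)$, then
\[
\nn{A_M^g-A_M^{\tg,1/K}:M_0\le M\le M_1}_p\lesssim\kappa K^{-c}.
\]
\end{proposition}
\begin{proof}
Write $h=h_{\tg}$ and let $J_j=\{M_0\le M\le M_1:2^j\le h(M)<2^{j+1}\}$. Telescoping gives
\[
A_M^g-A_M^{\tg,1/K}=\sum_{2^j>K}\one_{\{h(M)\ge2^j\}}\big(A_M^{\tg,2^{-j}}-A_M^{\tg,2^{1-j}}\big)+\sum_{2^j\ge K}\one_{J_j}(M)\big(A_M^g-A_M^{\tg,2^{-j}}\big).
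\]
We show that the $j$-th term of each sum has norm $O(\kappa2^{-cj})$.

\smallskip\noindent\textbf{Step 1: The first sum.}
By Lemma \ref{sampled} and interpolation we may take $p=2$. By \eqref{gamma}, the multiplier is $\sum_kb_k(\xi)W_M((\xi+k)\tg)$ with $|b_k|\lesssim2^{-j}(1+2^{-j}|k|)^{-2}$. Let $M$ be the first scale with $h(M)\ge2^j$, and put $K'=2^{\lfloor j/4\rfloor}$.

Fix $\xi$. Suppose that $k\ne k'$ and that both $(\xi+k)\tg$ and $(\xi+k')\tg$ have height less than $K'$ at scale $\underline M$. Let $q,q'<K'$ attain these heights. Then $\|qq'(k-k')\tg\|_{\underline M}\le2K'^2$, and so
\[
2^j\lesssim h(\underline M)\le2K'^2|k-k'|.
\]
Such integers $k$ are therefore $\gtrsim2^{j/2}$ apart, and their total weight is $O(2^{-j/2})$. Corollary \ref{average} gives the required bound.

\smallskip\noindent\textbf{Step 2: The second sum.}
Assume $J_j\ne\emptyset$, so that $1/M_1\le2^{-j/D}$. Put $E_M=A_M^g-A_M^{\tg,2^{-j}}$. The $n$-th term of this average vanishes unless $\|\tg(n)\|\le2^{-j/D}$. By Lemma \ref{weyl}(b), for every fixed $C$,
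\begin{equation}\label{rare}
\#\{n\in[M]:\|\tg(n)\|\le C2^{-j/D}\}\lesssim2^{-cj}M\qquad(M\in J_j).
\end{equation}
So the kernel of $E_M$ has $\ell^1$ norm $O(2^{-cj})$. Let $M'=\max J_j$. The scales in $J_j$ outside the range $4^{j+1}\le M\le4^{-j}M'$ meet $O(j+1)$ dyadic intervals, and Lemma \ref{tools}(a) handles them. Assume that $J_j$ meets this range.

Choose $q<2^{j+1}$ with $\|q\tg\|_{M'}<2^{j+1}$. Then $\tg=R+S$, where $R\in q^{-1}\Z[t]$ and $S(n)=S(0)+O(2^{-j})$ for $1\le n\le4^{-j}M'$. By \eqref{round} we may replace $M$ by $qL$, where $L=\lfloor M/q\rfloor$. For $-q<b\le0$, the polynomial $R_b(m)=R(qm+b)-R(b)$ has integer coefficients, and
\[
E_{qL}f(x)=\frac1q\sum_{b}\sum_{y\in\Z}\E_{m\in[L]}w_{b,y}(m)f(x-R_b(m)-y),
\]
where
\[
w_{b,y}(m)=\phi_0\big((g-R)(qm+b)+R(b)-y\big)-\phi_{2^{-j}}\big(S(qm+b)+R(b)-y\big).
\]
Consider these weights in the range $qm+b\le4^{-j}M'$. For each $b$, only $O(1)$ of them are non-zero. Each has total variation $O(1)$, because $g-R$ and $S$ are monotone on $O(1)$ intervals. By Lemma \ref{tools}(c) and Theorem \ref{mst}, each class $b$ contributes $O(\kappa/q)$.

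If a class contributes at all, it contains some $n\le4^{-j}M'$ with $\|\tg(n)\|\le2^{-j/D}$. Then $\|\tg(n)\|\lesssim2^{-j/D}$ for all $n\le4^{-j}M'$ in the class. By \eqref{rare}, there are $O(2^{-cj}q)$ such classes. This completes the proof.
\end{proof}

Taking $g=\tg$ and $K=1$ shows that the averages along the integer part of a real polynomial satisfy a variational estimate which is uniform in its coefficients.

\section{Proof of Proposition \ref{block}}\label{s:proof}
Fix $l$ with $I_l\ne\emptyset$ and put $H=2^{l+1}$. We use two large integers $\Lambda_1$ and $\Lambda_2$, depending only on $P,\psi,\ell$. The first is fixed in Step 3. The second is then taken large enough for Proposition \ref{minor2} and for the inequalities below.

\smallskip\noindent\textbf{Step 1: Rational approximation on the block.}
For $N\in I_l$, the set of $q<H$ with $\|qQ\|_N<H$ is non-empty, and it shrinks as $N$ grows. Let $q$ be the least integer belonging to all these sets. Round the non-constant coefficients of $Q$ to nearest multiples of $1/q$, to get
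\[
Q=Q(0)+R+S,\qquad R\in q^{-1}\Z[t],\quad R(0)=S(0)=0.
\]
Put $\eta(N)=|S(N\cdot)|_*=\|qQ\|_N/q$. By minimality, $q$ is the least common denominator of $R$. We have
\begin{equation}\label{eta}
H/2\le\max(q,q\eta(N))<H\quad(N\in I_l),\qquad\eta(N')\ge(N'/N)\eta(N)\quad(N'\ge N).
\end{equation}
Define the middle of the block by
\[
I'=\{N\in I_l:N\ge H^{\Lambda_2},\ \eta(N)\le H^{-\Lambda_1}\}.
\]
By \eqref{eta}, $I_l\setminus I'$ consists of at most two intervals and meets $O(\log H)$ dyadic intervals.

\smallskip\noindent\textbf{Step 2: The ends of the block.}
Let $N\in I_l\setminus I'$ and $|\zeta|\le H$. We claim that $|\fw_N(\zeta)-\cL_N(\zeta)|\lesssim H^{-c}$. This is trivial for bounded $H$. It follows from \eqref{moderate} if $|\zeta|N^d\le H^{1+d\Lambda_2}$. Otherwise $N>H^{\Lambda_2}$, hence $\eta(N)>H^{-\Lambda_1}$, and both terms are small by Propositions \ref{minor2} and \ref{major}.

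Since $H\le2N^\ell$, we deduce that $|\fw_N(\zeta)|\lesssim H^{-c}$ for $1/2\le|\zeta|\le H$. Lemma \ref{floor} gives $\fm_N=\gamma_0\cL_N+O(H^{-c})$. Also $|(\gamma_0-\chi)\cL_N|\lesssim|\xi|(1+|\xi|N^d)^{-c}\lesssim H^{-c}$. Lemma \ref{tools}(a) now yields the desired estimate on $I_l\setminus I'$.

Assume from now on that $I'\ne\emptyset$. Then $H/2\le q<H$ by \eqref{eta}. We may truncate $I'$ to a finite interval. Let $\cM=\{\lfloor N/q\rfloor:N\in I'\}$ and $M_0=\min\cM\ge H^{\Lambda_2-1}$. By \eqref{round}, it suffices to prove
\begin{equation}\label{goal}
\nn{A_{qM}-B_{qM}:M\in\cM}_p\lesssim\kappa H^{-c}.
\end{equation}
For $M\in\cM$ we have $h_Q(qM)\simeq H$ and $\eta_M\coloneqq\eta(qM)\le H^{-\Lambda_1}$. Below, $b$ runs through $-q<b\le0$. Put
\[
x_b=Q(0)+R(b),\qquad g_b(t)=P(qt+b)\,\psi\big(x_b+S(qt+b)\big).
\]
Then $a(qm+b)=g_b(m)$ and $A_{qM}=\E_bA_M^{g_b}$.

\smallskip\noindent\textbf{Step 3: Passing to polynomials in each class.}
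Let $k=2d+2$. Let $J$ and $C_1\ge1$ be the constants from Lemma \ref{nondeg}(b), and let $c_1$ be the exponent from Lemma \ref{test} for this $J$. Put $\tau=c_1/(2C_1)$, and fix an integer $\nu>C_1$ with $\nu\tau\ge2d+2$. Define
\[
\tg_b(t)=P(qt+b)\sum_{i<\nu}\frac{\psi^{(i)}(x_b)}{i!}S(qt+b)^i.
\]
This is a polynomial of degree at most $D\coloneqq d+\ell\nu$. We claim that for every $b$ and every power of two $K$ with $1\le K\le h_{\tg_b}(M_0)$,
\begin{equation}\label{class}
\nn{A_M^{g_b}-A_M^{\tg_b,1/K}:M\in\cM}_p\lesssim\kappa K^{-c}+H^{-c}.
\end{equation}
If $S=0$, then $g_b=\tg_b$ and this is Proposition \ref{perturbed}. So let $S\ne0$.

For $M\in\cM$ and $N=qM$, write $g_b(t)=N^dG((qt+b)/N)$ and $\tg_b(t)=N^d\tilde G((qt+b)/N)$. Then $G=P_N\cdot\psi(x_b+S(N\cdot))$, and Taylor's theorem gives $\|G-\tilde G\|_{C^{J+1}[0,1]}\lesssim\eta_M^\nu$. Since $\eta_M\le2^{-\Lambda_1}$, Lemma \ref{nondeg}(b) lets us fix $\Lambda_1$ so large that, on $[0,1]$,
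\begin{equation}\label{GG}
\cD_{k,J}G\gtrsim\eta_M^{C_1},\qquad\cD_{k,J}\tilde G\gtrsim\eta_M^{C_1},\qquad G^{(D+1)}\text{ has }O(1)\text{ zeros}.
\end{equation}

The scales with $\eta_M\le M^{-\tau}$ form an initial interval of $\cM$. If it is non-empty, let $M_1$ be its last element. On $[M_1]$ we have $|g_b-\tg_b|\lesssim M_1^{2d-\nu\tau}\le M_1^{-2}$, so $|g_b-\tg_b|\le1/M_1$ for large $\Lambda_2$. The monotonicity assumption of Proposition \ref{perturbed} follows from \eqref{GG} and Rolle's theorem. This proves \eqref{class} on the initial interval.

On the remaining scales $\eta_M>M^{-\tau}$. Let $0<|\zeta|\le M$ and $\lambda=|\zeta|N^d\le M^{k-1}$. Lemma \ref{test} and \eqref{GG} give
\[
|W_M(\zeta g_b)|+|W_M(\zeta\tg_b)|\lesssim\eta_M^{-C_1}(\lambda^{-c_1}+M^{-c_1}).
\]
This is $O(\eta_M^{C_1})$ if $\lambda\ge\frac12\eta_M^{-1/\tau}$, and in particular if $|\zeta|\ge1/2$. For smaller $\lambda$ the two sums differ by $O(\lambda\eta_M^\nu)=O(\eta_M)$. By Lemma \ref{floor}, the multiplier of $A_M^{g_b}-A_M^{\tg_b}$ is $O(\eta_M^c)$. By \eqref{eta} and Lemma \ref{tools}(a), this family has norm $O(H^{-c})$ on these scales. Applying Proposition \ref{perturbed} with $g=\tg=\tg_b$ completes the proof of \eqref{class}.

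Take $K=1$ in \eqref{class} and use Lemma \ref{sampled}. For all $b$ and $p$ we get
\begin{equation}\label{uniform}
\nn{A_M^{g_b}:M\in\cM}_p\lesssim\kappa.
\end{equation}
So the left side of \eqref{goal} is $O(\kappa)$. We may therefore assume that $H$ is large and, by interpolation, that $p=2$.

\smallskip\noindent\textbf{Step 4: A frequency is major for few classes.}
The polynomial $Q(0)+R$ has height exactly $q$ at scale $q^2$, since $\|q'R\|_{q^2}\ge q$ for $q'<q$. It is $q$-periodic modulo $1$. Proposition \ref{minor1}, applied to it with constant $\cP$, gives
\[
|\E_be(\lambda\psi(x_b))|\lesssim(1+|\lambda|)^{-c}\qquad\text{for }|\lambda|\le H^{d+7}.
\]
Let $H^{-3}\le|\zeta'|\le H^{d+3}$ and $X=H^4/4$. Majorizing by a Fej\'er kernel, we get, for some $c_2\in(0,1)$,
\begin{equation}\label{fejer}
\frac1q\#\{b:\|\zeta'\psi(x_b)\|\le H^{-4}\}\lesssim\frac1X\sum_{|v|<X}|\E_be(v\zeta'\psi(x_b))|\lesssim H^{-c_2}.
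\end{equation}

Let $\beta_b$ be the coefficient of $t^d$ in $\tg_b$. The polynomial $\tg_b(t)-P(qt+b)\psi(x_b)$ is $O(q^d\eta(q))$ on $[0,1]$, and $\eta(q)\le1/M_0$ by \eqref{eta}. Hence
\begin{equation}\label{beta}
\beta_b=\mathfrak aq^d\big(\psi(x_b)+O(1/M_0)\big).
\end{equation}
From now on $K$ is the largest power of two not exceeding $H^{c_2/2}$. Suppose that $H^{-d-2}\le|\zeta|\le H$ and $h_{\zeta\tg_b}(\underline{M_0})<K$. Then $\|u\zeta\beta_b\|\le2K/M_0$ for some positive integer $u<K$. The number $\zeta'=u\zeta\mathfrak aq^d$ satisfies $H^{-3}\le|\zeta'|\le H^{d+3}$. By \eqref{beta}, $\|\zeta'\psi(x_b)\|\le H^{-4}$ if $\Lambda_2$ is large. Summing \eqref{fejer} over $u$ gives
\begin{equation}\label{few}
\frac1q\#\{b:h_{\zeta\tg_b}(\underline{M_0})<K\}\lesssim H^{-c_2/2}\qquad\text{for }H^{-d-2}\le|\zeta|\le H.
\end{equation}
Let $\mathcal G$ be the set of $b$ with $h_{\tg_b}(M_0)\ge K$ and $|\psi(x_b)|>H^{-4}$. By \eqref{few} with $\zeta=1$ and \eqref{fejer} with $\zeta'=1$, its density is $\rho\coloneqq|\mathcal G|/q=1-O(H^{-c})$.

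\smallskip\noindent\textbf{Step 5: Frequencies away from the origin.}
Use \eqref{uniform} for $b\notin\mathcal G$ and \eqref{class} for $b\in\mathcal G$. Up to a family of norm $O(\kappa H^{-c})$, the multiplier of $A_{qM}$ is
\[
\frac1q\sum_{b\in\mathcal G}\sum_{k\in\Z}\gamma_{1/K}(\xi+k)\,W_M((\xi+k)\tg_b).
\]
We split this into three parts.
\begin{itemize}
\item The part with $|\xi+k|>H$ has norm $O(\kappa K/H)$, by \eqref{gamma} and Lemma \ref{sampled}.
\item For the part with $H^{-d-2}\le|\xi+k|\le H$, divide by $\log H$. Apply Corollary \ref{average} with $\omega=(b,k)$, $|k|\le H$, and weights $w_\omega\simeq(q(1+|k|)\log H)^{-1}$. By \eqref{few}, this part has norm $O(\kappa H^{-c}\log H)$.
\item In the remaining part, $k=0$ and $|\xi|<H^{-d-2}$. Replacing $\gamma_{1/K}(\xi)$ by $1$ costs $O(\kappa/H)$. By Proposition \ref{varweyl}, discarding the terms of height at least $K$ costs $O(\kappa K^{-c})$.
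\end{itemize}
We conclude that
\begin{equation}\label{U}
\nn{\fm_{qM}-U_M:M\in\cM}_2\lesssim\kappa H^{-c},
\end{equation}
where
\[
U_M(\xi)=\one_{\{|\xi|<H^{-d-2}\}}\,\frac1q\sum_{b\in\mathcal G}W_M(\xi\tg_b)\one_{\{h_{\xi\tg_b}(\underline M)<K\}}.
\]

\smallskip\noindent\textbf{Step 6: Frequencies near the origin.}
Put $E_M=U_M-\rho\chi\cL_{qM}$ and $\lambda=|\xi|(qM)^d$. We claim that, for almost every $\xi$,
\begin{equation}\label{three}
|E_M(\xi)|\lesssim\begin{cases}\lambda&\text{if }\lambda\le H^{-1},\\H^{-c}&\text{if }H^{-1}<\lambda\le H^6,\\\lambda^{-c}&\text{if }\lambda>H^6.\end{cases}
\end{equation}
In the first two cases $|\xi|<H^{-d-2}$ and $\chi(\xi)=1$, since $\Lambda_2$ and $H$ are large.

In the first case, $|\xi\tg_b|\lesssim\lambda$ on $[0,M]$. So all the heights in $U_M$ equal $1$, and both terms of $E_M$ are $\rho+O(\lambda)$.

In the second case, \eqref{U} with $r=3$ gives $U_M=\fm_{qM}+O(H^{-c})$ almost everywhere. Moreover $\fm_{qM}=\fw_{qM}+O(|\xi|)$, and $\fw_{qM}=\cL_{qM}+O(H^{-c})$ by \eqref{moderate}.

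In the third case $U_M(\xi)=0$. To see this, let $|\xi|<H^{-d-2}$, $b\in\mathcal G$ and $1\le u<K$. Then $|u\xi\beta_b|\le1/2$, and \eqref{beta} gives
\[
\|u\xi\tg_b\|_{\underline M}\ge|\xi\beta_b|\,\underline M^d\gtrsim\lambda H^{-4}>H^2.
\]
So the height is at least $K$. Proposition \ref{major} now completes the proof of \eqref{three}.

The family $E_M$ satisfies the assumptions of Lemma \ref{tools}(b), because the cutoffs in $U_M$ are constant on dyadic intervals. For fixed $\xi$, the second case of \eqref{three} occurs in $O(\log H)$ dyadic intervals, and the other two cases give geometric series. Hence $\nn{E_M:M\in\cM}_2\lesssim H^{-c}$. Finally, $\nn{(1-\rho)B_{qM}}_2\lesssim\kappa H^{-c}$ by Lemma \ref{sampled}. Together with \eqref{U}, this proves \eqref{goal}.\qed

\section{Proof of Theorem \ref{sharp}}\label{s:sharp}

\begin{proof}[Proof of part \textup{(i)}]
Let $\mathcal S$ consist of the smooth real functions on $\R/\Z$ which are constant on each of finitely many disjoint closed arcs of total length greater than $9/10$. Call these arcs \emph{plateaus}. Put
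\[
\Sigma_N(\psi)=\E_{n\in[N]}(-1)^{\lfloor n\psi(\alpha n)\rfloor},\qquad\operatorname{sq}(t)=(-1)^{\lfloor2t\rfloor}.
\]
For large $N$, the $n$ with $\alpha n$ outside the plateaus contribute less than $1/10$ in modulus. A plateau $J$ with value $y$ contributes $\E_{n\in[N]}\one_J(\alpha n)\operatorname{sq}(ny/2)$. By Weyl's equidistribution theorem, this tends to $0$ if $1,\alpha,y$ are rationally independent; we then call $y$ \emph{generic}. It tends to $\int_J\operatorname{sq}(kx)\,dx$ if $y\in2k\alpha+2\Z$ with $k\in\N$.

Given $\psi\in\mathcal S$, we can make either of the following changes by adding a non-negative function which is arbitrarily small in any prescribed $C^j$ norm. The result is again in $\mathcal S$.
\begin{enumerate}
\item Make the values on all plateaus generic. Then $\limsup_N\Sigma_N<1/10$.
\item Move the value on each plateau $J$ into $2k_J\alpha+2\Z$ with $k_J$ large. This is possible because $\alpha$ is irrational. Subdivide $J$ by deleting very short neighbourhoods of the jumps of $\operatorname{sq}(k_Jx)$. The new plateaus on which this function equals $1$ have total length greater than $2/5$. Make the values on the other plateaus generic. Then $\liminf_N\Sigma_N>3/10$.
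\end{enumerate}
Alternating these changes gives $\psi_1\le\psi_2\le\cdots$ and $N_1<N_2<\cdots$ such that $\Sigma_{N_j}(\psi_j)<1/10$ for odd $j$ and $\Sigma_{N_j}(\psi_j)>3/10$ for even $j$.

The floor function is right-continuous. So there is $\varepsilon_j\in(0,1)$ such that raising $\psi_j$ by at most $\varepsilon_j$ changes none of the integer parts with $n\le N_j$. At each step we require $\|\psi_{j+1}-\psi_j\|_{C^j}\le2^{-j}\min_{i\le j}\varepsilon_i$. Then $\psi=\lim_j\psi_j$ is smooth, and $\Sigma_{N_j}(\psi)=\Sigma_{N_j}(\psi_j)$ for all $j$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
We use a Baire category argument; compare \cite{BE} for weighted square averages. By the principles of Sawyer and Conze, a universally $L^1$-good sequence has a maximal operator of weak type $(1,1)$ on $\Z$; see \cite[Section 1]{LaV}. By \cite[Theorem 1.1]{LaV} and transference, the maximal operator on $\Z$ along $m^d$ is not of weak type $(1,1)$. By dilation, the same is true along $q^dm^d$ for every $q\in\N$.

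Fix $C\in\N$ and a rational $\alpha_0$ with denominator $q$. Choose $M_0$ and a finitely supported $f\ge0$ such that
\[
\Big\|\max_{M\le M_0}\E_{m\in[M]}f(\cdot-q^dm^d)\Big\|_{\ell^{1,\infty}}>2qC\|f\|_{\ell^1}.
\]
If $\alpha$ is close enough to $\alpha_0$, then $\lfloor n^d\cos(2\pi\alpha n)\rfloor\in\{n^d-1,n^d\}$ for all $n=qm$ with $m\le M_0$. With $F=f+f(\cdot-1)$, we get
\[
\E_{n\in[qM]}F\big(x-\lfloor n^d\cos(2\pi\alpha n)\rfloor\big)\ge\frac1q\,\E_{m\in[M]}f(x-q^dm^d)\qquad(M\le M_0).
\]
So the weak type $(1,1)$ constant exceeds $C$ for all $\alpha$ in an open set containing $\mathbb Q$. On the intersection of these sets over $C\in\N$ it is infinite.
\end{proof}

\end{document}
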